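\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\com}[1]{\overline{#1}}
\newcommand{\der}{\Longrightarrow}
\newcommand{\red}{\Longleftarrow}
\newcommand{\Src}{S^{\mathrm{rc}}}

\begin{document}

\title{Short Proofs for the Reverse-Complement\\ String-Duplication System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Tolila and Schwartz determined when the reverse-complement string-duplication system is fully expressive, showed that the binary system with duplication length $2$ has full capacity but zero entropy rate, and constructed codes correcting one duplication of odd length. We give short elementary proofs of all four results. In particular, a single linear inequality replaces the stochastic-approximation analysis of the entropy rate. It also yields more: for duplication length $2$, over every alphabet and from every seed, the entropy after $n$ random duplications is $O(n^{4/5}\log n)$.
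\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} written into the DNA of a living organism is exposed to the mutations of its host. Some of these mutations copy a stretch of the molecule and insert the copy nearby. String-duplication systems~\cite{FarSchBru16} model this by applying copying rules repeatedly to a seed string. One then asks which substrings can appear (expressiveness), how many strings can be produced (capacity), how uncertain the outcome of random mutations is (entropy rate), and how the mutations can be undone (coding).

In a reverse-complement duplication the copy is read backwards, complemented, and placed right after the original. Reversal without complementation was treated in~\cite{FarSchBru16}, and the entropy rate for duplication length $1$ was bounded in~\cite{EliFarSchBru19}. Ben-Tolila and Schwartz~\cite{BenSch22} then obtained a theorem on each of the four questions. They classified the fully expressive systems. They proved that the binary system with duplication length $2$ and seed $00$ has capacity $1$, and that its entropy rate is nevertheless $0$. They also lifted binary burst-insertion-correcting codes to codes correcting one duplication of odd length over any alphabet of even size.

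Subsequent work on this system has concentrated on coding. Yohananov and Schwartz~\cite{YohSch25} found the coding capacity for an unlimited number of duplications. Sun and Ge~\cite{SunGe26} constructed codes for long duplications and for duplications of length $1$. Zabokritskiy~\cite{Zab26} bounded codes for several duplications, and showed that for even lengths, complementing every second letter converts reverse-complement duplication into plain reversed duplication. Substring frequencies in related random models were studied in~\cite{LouSchBruFar20,Eli24}. We know of no earlier simplification of the proofs in~\cite{BenSch22}.

Our contribution is a simpler proof of each of the four theorems, with no loss of generality. The comparisons below refer to the arXiv version of~\cite{BenSch22}.
\begin{itemize}
\item \emph{Expressiveness} (Theorems~\ref{th:express} and~\ref{th:one}). As in~\cite{BenSch22}, we build a target from right to left by carrying letters to the end of the string. One congruence modulo the duplication length replaces the seven cases used there to position a letter.
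\item \emph{Capacity} (Theorem~\ref{th:cap}). The proof in~\cite{BenSch22} classifies the irreducible strings and designs a derivation for each. We keep the idea of passing to an ancestor, but show that a fixed prefix forces an ancestor of bounded length. Neither of those two steps is then needed.
\item \emph{Entropy rate} (Theorem~\ref{th:entropy}). The proof in~\cite{BenSch22} applies a limit theorem for differential inclusions twice, and then an entropy bound from~\cite{LouSchBruFar20}. We also track local statistics, but only need to bound the expected one-step change of a single count.
\item \emph{Codes} (Theorem~\ref{th:code}). The construction is that of~\cite{BenSch22}. A reflection argument replaces the Lyndon--Sch\"utzenberger lemma and the case analysis of overlapping factors.
\end{itemize}
The only outside fact used in these proofs is that the entropy of a random variable is at most the expected length of any binary prefix-free encoding of it~\cite[Ch.~5]{CovTho06}.

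Section~\ref{sec:prelim} fixes notation. Expressiveness is treated in Section~\ref{sec:express}, capacity and entropy rate in Section~\ref{sec:capentropy}, and codes in Section~\ref{sec:ecc}. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be a finite alphabet with a complement operation $a\mapsto\com{a}$, satisfying $\com{a}\neq a$ and $\com{\com{a}}=a$. For an integer $m$ we write
\[
a^{[m]}\eqdef\begin{cases} a & \text{if $m$ is even,}\\ \com{a} & \text{if $m$ is odd.}\end{cases}
\]
The letters of a string $u\in\Sigma^*$ are $u_0,\dots,u_{\abs{u}-1}$. Its reversal is $u^R$, its letter-wise complement is $\com{u}$, and $u^r$ consists of $r$ copies of $u$. A \emph{factor} is a contiguous substring.

Fix a duplication length $k\geq 1$. The \emph{duplication} at position $i$ is the map
\[
T_i(uvw)\eqdef uv\com{v}^Rw, \qquad \abs{u}=i,\quad \abs{v}=k.
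\]
We write $x\der y$, or $y\red x$, if $y=T_i(x)$ for some $i$. If $y$ is reached from $x$ by zero or more duplications, we write $x\der^* y$ and call $y$ a \emph{descendant} of $x$, and $x$ an \emph{ancestor} of $y$. Derivations may be carried out inside a longer string: $x\der^* y$ implies $uxw\der^* uyw$.

For a seed $s$ with $\abs{s}\geq k$, the system $S=\Src_k(s)$ is the set of descendants of $s$. It is \emph{fully expressive} if every string over $\Sigma$ is a factor of a member of $S$. Its \emph{capacity} is
\[
\ccap(S)\eqdef\limsup_{n\to\infty}\frac1n\log_2\abs{S\cap\Sigma^n}.
\]

In the random version of the system, $S(0)=s$, and $S(n+1)$ results from $S(n)$ by a duplication at a uniformly chosen position. Following~\cite{BenSch22}, strings in this process are read cyclically, so a string of length $L$ offers $L$ positions. With $H$ denoting Shannon entropy in bits, the \emph{entropy rate} is
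\[
h(S)\eqdef\limsup_{n\to\infty}\frac1n H(S(n)).
\]

\section{Expressiveness}
\label{sec:express}

Both parities of $k$ are handled by the set
\[
\Lambda(u)\eqdef\bigl\{u_p^{[m]} : 0\leq p<\abs{u},\ m\equiv p \pmod{k}\bigr\}.
\]
For odd $k$, it consists of the letters of $u$ and their complements. For even $k$, it consists of the letters in even positions and the complements of the letters in odd positions. In the notation of~\cite{BenSch22}, these two sets are $\delta(u)\cup\delta(\com{u})$ and $\delta(u)$, respectively.

A duplication leaves $\Lambda$ unchanged. Indeed, each old letter moves by $0$ or $k$ positions, and each new letter is the complement of an old letter at an odd distance from it, so it contributes the same elements as that old letter.

\begin{lemma}
\label{lem:last}
Let $k\geq2$, $\abs{u}\geq k$, and $\Lambda(u)=\Sigma$. For every $a\in\Sigma$ there is a derivation $u\der^* u'a$ with $\abs{u'}\geq k$ and $\Lambda(u')=\Sigma$.
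\end{lemma}

\begin{IEEEproof}
Since $a^{[\abs{u}-1]}\in\Lambda(u)$, there are $p$ and $m$ with $u_p^{[m]}=a$ and $m\equiv -i\pmod{k}$, where $i=\abs{u}-1-p$ is the number of letters after $u_p$. By adding a multiple of $2k$ to $m$, we may assume $m>i$. Then $m(k-1)-i$ is a positive multiple of $k$.

Mark $u_p$, and duplicate the last $k$ letters of the string until exactly $m(k-1)$ letters follow the mark. Next, duplicate the factor that begins with the marked letter, and transfer the mark to the copy of that letter:
\[
\cdots\underline{b}\,v\,w\ \der\ \cdots b\,v\,\com{v}^R\,\underline{\com{b}}\,w,\qquad \abs{v}=k-1.
\]
This complements the marked letter and brings the mark $k-1$ places closer to the end. After $m$ such steps the marked letter is last, and equals $u_p^{[m]}=a$. It is a newly inserted letter, so the string $u'$ preceding it contains all the letters of $u$, in their original positions modulo $k$. Hence $\abs{u'}\geq k$ and $\Lambda(u')=\Sigma$.
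\end{IEEEproof}

\begin{theorem}
\label{th:express}
For $k\geq2$ and $\abs{s}\geq k$, the system $\Src_k(s)$ is fully expressive if and only if $\Lambda(s)=\Sigma$.
\end{theorem}

\begin{IEEEproof}
Suppose $\Lambda(s)=\Sigma$. Apply Lemma~\ref{lem:last} to $s$, then to the resulting prefix $u'$, and so on. This writes any prescribed suffix, one letter at a time, from right to left. Conversely, if a descendant $u$ of $s$ has the factor $aa$, then one of these two letters is in an even position, so $a\in\Lambda(u)=\Lambda(s)$.
\end{IEEEproof}

The remaining length, $k=1$, needs only a short direct argument. Its second half is essentially the one in~\cite{BenSch22}.

\begin{theorem}
\label{th:one}
For a non-empty seed $s$, the system $\Src_1(s)$ is fully expressive if and only if $\abs{\Sigma}=2$.
\end{theorem}

\begin{IEEEproof}
If $\abs{\Sigma}=2$, then $ub\der ub\com{b}\der ub\com{b}b$ produces either last letter after a non-empty prefix, so we can again write any suffix from right to left. Otherwise, choose letters $a$ and $b\notin\{a,\com{a}\}$. The number of adjacent pairs of letters that are neither equal nor complementary is unchanged by a duplication, so it stays below $\abs{s}$. Thus $(ab)^{\abs{s}}$ never appears as a factor.
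\end{IEEEproof}

\section{Capacity and Entropy Rate}
\label{sec:capentropy}

Throughout this section $k=2$.

\subsection{The Capacity}

Over $\Z_2$, the four possible duplications are
\[
0011\red 00,\qquad 1100\red 11,\qquad 0101\red 01,\qquad 1010\red 10.
\]
We show that a suitable prefix can absorb almost everything that follows it.

\begin{lemma}
\label{lem:short}
Every binary string beginning with $001100$ has an ancestor of length at most $10$.
\end{lemma}

\begin{IEEEproof}
The string itself has the form $001^r00v$ with $r\geq2$. Let $w$ be a shortest ancestor of this form. Then $r\leq3$, as otherwise $0011\red00$ would lower $r$ by $2$. If $\abs{v}\geq4$, then $v$ begins with one of the seven strings underlined below:
\begin{align*}
1100\,\underline{00}&\red 1100, & 00\,\underline{11}&\red 00,\\
1100\,\underline{100}&\red 11100, & 00\,\underline{011}&\red 000,\\
1100\,\underline{0100}&\red 110100\red 1100, & 00\,\underline{101}&\red 001,\\
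& & 00\,\underline{0101}&\red 0001.
\end{align*}
Each of them gives a shorter ancestor of the same form, which is impossible. Hence $\abs{v}\leq3$ and $\abs{w}\leq10$.
\end{IEEEproof}

\begin{theorem}
\label{th:cap}
If the binary seed $s$ contains $00$ or $11$, then $\ccap(\Src_2(s))=1$. In particular, $\ccap(\Src_2(00))=1$.
\end{theorem}

\begin{IEEEproof}
Put $S=\Src_2(s)$. Since $\Lambda(s)=\Z_2$, Theorem~\ref{th:express} provides one string $z\in S$ having all binary strings of length at most $10$ as factors. There are fewer than $2^{11}$ of these. For $n\geq6$, there are $2^{n-6}$ strings of length $n$ beginning with $001100$, so by Lemma~\ref{lem:short}, at least $2^{n-17}$ of them descend from the same factor $w$ of $z$. Performing these derivations inside $z$ gives at least $2^{n-17}$ members of $S$ of length $n+\abs{z}-\abs{w}$. Letting $n\to\infty$ shows that $\ccap(S)\geq1$, and no binary system has larger capacity.
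\end{IEEEproof}

\subsection{Entropy Rate}

Here the alphabet and the seed are arbitrary. We show that in $S(n)$ almost every letter is the complement of its predecessor, so that $S(n)$ has a short description.

Extend a string $u$ of length $L\geq2$ periodically, and set $y_i\eqdef u_i^{[i]}$ for $i\in\Z$. This is the alternating-complement map of~\cite{Zab26}. Duplicating $u_iu_{i+1}$ replaces the factor $y_iy_{i+1}y_{i+2}y_{i+3}=abcd$ by
\begin{equation}
\label{eq:abba}
ab\,ba\,cd,
\end{equation}
because the inserted letters are complemented and lie at odd distances from their originals, while the other letters keep the parity of their positions. Define
\[
N_j(u)\eqdef\bigl|\{0\leq i<L : y_i\neq y_{i+j}\}\bigr|,\qquad \Phi(u)\eqdef 5N_1(u)+2N_2(u).
\]
The condition $y_i\neq y_{i+j}$ means $u_{i+j}\neq u_i^{[j]}$, so these counts are invariant under cyclic shifts of $u$.

\begin{lemma}
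\label{lem:drift}
If $u'$ results from a uniformly random duplication in a cyclic string $u$ of length $L\geq2$, then
\[
\E\,\Phi(u')\leq\Bigl(1+\frac{8}{5L}\Bigr)\Phi(u).
\]
\end{lemma}

\begin{IEEEproof}
Write $N_j=N_j(u)$ and $\Delta N_j=N_j(u')-N_j(u)$. By~\eqref{eq:abba}, the pairs of letters at distances $1$ and $2$ change as follows:
\[
\begin{array}{c||c|c}
\text{distance} & \text{pairs created} & \text{pairs destroyed}\\ \hline
1 & bb,\ ba,\ ac & bc\\
2 & ab,\ ba,\ bc,\ ad & ac,\ bd
\end{array}
\]
Two letters at distance $j$ in $abcd$ differ with probability $N_j/L$. Also $N_3\leq N_1+N_2$, since $a\neq d$ forces $a\neq b$ or $b\neq d$. Therefore
\begin{align*}
L\cdot\E\,\Delta N_1&=(N_1+N_2)-N_1=N_2,\\
L\cdot\E\,\Delta N_2&=(3N_1+N_3)-2N_2\leq 4N_1-N_2.
\end{align*}
It follows that $L\cdot\E[\Phi(u')-\Phi(u)]\leq 8N_1+3N_2\leq\frac85\Phi(u)$.
\end{IEEEproof}

\begin{theorem}
\label{th:entropy}
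For every alphabet and every seed $s$ with $\abs{s}\geq2$, the process $S=\Src_2(s)$ satisfies $H(S(n))=O(n^{4/5}\log n)$. In particular, $h(\Src_2(00))=0$.
\end{theorem}

\begin{IEEEproof}
The length of $S(j-1)$ is at least $2j$, so Lemma~\ref{lem:drift} gives
\begin{equation}
\label{eq:product}
\E\,N_1(S(n))\leq\E\,\Phi(S(n))\leq\Phi(s)\prod_{j=1}^{n}\Bigl(1+\frac{4}{5j}\Bigr)=O(n^{4/5}).
\end{equation}
A string $u$ of the known length $\abs{s}+2n$ is determined by $u_0$ and the list of pairs $(i,u_i)$ with $i\geq1$ and $u_i\neq\com{u_{i-1}}$. This list has at most $N_1(u)$ entries. Encode $u_0$, each entry, and an end marker by blocks of a common length $O(\log n)$. The encoding is prefix-free, and by~\eqref{eq:product} its expected length on $S(n)$ is $O(n^{4/5}\log n)$. This bounds $H(S(n))$.
\end{IEEEproof}

We add two comments, neither of which is needed above. First, $\Phi(S(n))$ divided by the product in~\eqref{eq:product} is a non-negative supermartingale, and so is almost surely bounded. Over $\Z_2$, the quantity $N_1$ counts the factors $00$ and $11$, so we also recover the result of~\cite{BenSch22} that their frequencies tend to $0$ almost surely.

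Second, the cyclic convention is inessential. One duplication changes $\Phi$ by an amount in $[-9,18]$, so forbidding the wrap-around position alters the expected change by at most $27/L$. Lemma~\ref{lem:drift} then holds with $\Phi+17$ in place of $\Phi$, and Theorem~\ref{th:entropy} follows as before.

\section{Single-Duplication-Correcting Codes}
\label{sec:ecc}

A code $C\subseteq\Sigma^n$ \emph{corrects a single duplication} of length $k$ if $T_i(c)=T_j(c')$ with $c,c'\in C$ implies $c=c'$. It \emph{corrects a single burst insertion} of length $k$ if no string arises from two different codewords by inserting $k$ consecutive letters. Its \emph{redundancy} is $\log_2(\abs{\Sigma}^n/\abs{C})$.

\begin{construction}[\cite{BenSch22}]
\label{con:lift}
Let $k$ be odd, and let $C'\subseteq\Z_2^n$ correct a single burst insertion of length $k$. Choose $\beta:\Sigma\to\Z_2$ with $\beta(\com{a})=\com{\beta(a)}$ for all $a$, apply it to strings letter by letter, and set $C\eqdef\beta^{-1}(C')\subseteq\Sigma^n$.
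\end{construction}

The point to be proved is that the binary image reveals the position of the duplication. Two duplications give two reflection symmetries, as is also exploited in~\cite{BenSch22,SunGe26}. We apply these symmetries to the partial sums of the string rather than to its letters.

\begin{lemma}
\label{lem:distinct}
If $k$ is odd, $x$ is a binary string, and $0\leq i<j\leq\abs{x}-k$, then $T_i(x)\neq T_j(x)$.
\end{lemma}

\begin{IEEEproof}
Suppose both strings equal $w$. The two inserted blocks begin at $p=i+k$ and $q=j+k$. Define
\[
g(t)\eqdef\sum_{0\leq r<t}(-1)^{w_r}\quad(0\leq t\leq\abs{w}),\qquad V\eqdef\{g(t):p\leq t\leq q\}.
\]
Each block is the reverse complement of the $k$ letters before it, so
\[
g(p+r)=g(p-r)\quad\text{and}\quad g(q+r)=g(q-r)\qquad\text{for } 0\leq r\leq k.
\]
If $t\in[p-k,q+k]$ lies outside $[p,q]$, then reflecting $t$ in the nearer of $p$ and $q$ preserves $g(t)$ and brings $t$ strictly closer to $[p,q]$. Hence $g(t)\in V$ for all $t\in[p-k,q+k]$.

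For $p\leq t<q$ we have $w_{t+k}=x_t=w_t$, using first $w=T_i(x)$ and then $w=T_j(x)$. Thus $g(t+k)-g(t)$ has the same value $\sigma$ for all $t\in[p,q]$, and consequently $V+\sigma\subseteq V$. But $\sigma$ is a sum of an odd number of terms $\pm1$, so $\sigma\neq0$. This is impossible for a finite non-empty set $V$.
\end{IEEEproof}

\begin{theorem}
\label{th:code}
The code $C$ of Construction~\ref{con:lift} corrects a single duplication of length $k$. Its redundancy equals that of $C'$, whatever the size of $\Sigma$.
\end{theorem}

\begin{IEEEproof}
Suppose $T_i(c)=T_j(c')$ with $c,c'\in C$. Since $\beta$ commutes with duplications, $T_i(\beta(c))=T_j(\beta(c'))$. A duplication is a burst insertion, so $\beta(c)=\beta(c')$, and Lemma~\ref{lem:distinct} gives $i=j$. Deleting the inserted block now gives $c=c'$. Finally, complementation exchanges the two fibers of $\beta$, so $\abs{C}=\abs{C'}(\abs{\Sigma}/2)^n$ and the redundancy is $\log_2(2^n/\abs{C'})$.
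\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We have reproved the expressiveness, capacity, entropy-rate, and coding theorems of~\cite{BenSch22} by elementary arguments. For duplication length $2$, the new proofs also show where the gap between capacity and entropy rate comes from. In the binary case, a fixed prefix gives any string a bounded ancestor, so exponentially many strings are reachable. Under random duplications, however, the expected number of places where the string fails to alternate grows more slowly than its length.

We have not tried to optimize the exponent $4/5$, and the true growth of $H(S(n))$ remains to be found. It would also be interesting to know for which longer duplication lengths Lemmas~\ref{lem:short} and~\ref{lem:drift} have analogues.

\begin{thebibliography}{9}

\bibitem{BenSch22}
E.~Ben-Tolila and M.~Schwartz, ``On the reverse-complement string-duplication system,'' \emph{IEEE Trans. Inform. Theory}, vol.~68, no.~11, pp.~7184--7197, 2022. Also arXiv:2112.11811.

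\bibitem{CovTho06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Eli24}
O.~Elishco, ``On the long-term behavior of $k$-tuples frequencies in mutation systems,'' arXiv:2401.04020, 2024.

\bibitem{EliFarSchBru19}
O.~Elishco, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``The entropy rate of some P\'olya string models,'' \emph{IEEE Trans. Inform. Theory}, vol.~65, no.~12, pp.~8180--8193, 2019.

\bibitem{FarSchBru16}
F.~Farnoud, M.~Schwartz, and J.~Bruck, ``The capacity of string-duplication systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2, pp.~811--824, 2016.

\bibitem{LouSchBruFar20}
H.~Lou, M.~Schwartz, J.~Bruck, and F.~Farnoud, ``Evolution of $k$-mer frequencies and entropy in duplication and substitution mutation systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~66, no.~5, pp.~3171--3186, 2020.

\bibitem{SunGe26}
Y.~Sun and G.~Ge, ``On the palindromic/reverse-complement duplication correcting codes,'' arXiv:2602.01151, 2026.

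\bibitem{YohSch25}
L.~Yohananov and M.~Schwartz, ``On the coding capacity of reverse-complement and palindromic duplication-correcting codes,'' \emph{Designs, Codes and Cryptography}, vol.~93, pp.~3283--3302, 2025.

\bibitem{Zab26}
A.~L. Zabokritskiy (Yohananov), ``Coding for multiple reverse-complement and palindromic duplications,'' arXiv:2609.00779, 2026.

\end{thebibliography}

\end{document}
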